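\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal C}
\def\DD{\mathcal D}
\def\FF{\mathcal F}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\NN{\mathcal N}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\Ss{\mathcal S}
\def\TT{\mathcal T}
\def\ff{\mathfrak f}
\def\eps{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\td}{td}
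\def\Db{\mathrm{D}^{\mathrm{b}}}

\begin{document}

\title{Polarizations and Counterexamples to the Bayer--Macr\`i--Toda Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the polarizations of a smooth projective threefold which satisfy the conjectural inequality of Bayer, Macr\`i, and Toda are cut out by a locally finite union of rational linear subspaces. A single counterexample forces the inequality to fail for almost every polarization, and for every polarization once the twist may vary. This applies whenever a divisor contracts to a point. If the contraction is extremal, the inequality fails for all polarizations and all twists. For other contractions exceptional polarizations do occur: we prove the inequality for a two-dimensional family of polarizations on the resolved cone over a del Pezzo surface of degree one.
\end{abstract}

\maketitle

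\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stability conditions in the sense of Bridgeland \cite{Bri07} are now known to exist on all smooth complex projective varieties \cite{Li26}. On threefolds, the most explicit ones come from the double tilt of Bayer, Macr\`i, and Toda \cite{BMT14}. The range in which that construction works is governed by an inequality for the third Chern character.

Let $X$ be a smooth projective threefold, let $H$ be an ample class, and let $B_0$ be any divisor class. We allow both to be real. For $\alpha>0$ and $\beta\in\R$ put $B=B_0+\beta H$ and $\ch^B=e^{-B}\cdot\ch$. Tilt stability is defined on a category of two-term complexes (see Section \ref{sec:prelim}) by the slope
\[
\nu_{\alpha,\beta}=\frac{H\cdot\ch_2^B-\frac{\alpha^2}{2}H^3\cdot\ch_0^B}{H^2\cdot\ch_1^B}.
\]

\begin{conj}[{\cite[Conjecture 1.3.1]{BMT14}}]
\label{conj:bmt}
For all $(\alpha,\beta)$, every $\nu_{\alpha,\beta}$-stable object $E$ of slope zero satisfies
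\[
\ch_3^B(E)\le\frac{\alpha^2}{6}H^2\cdot\ch_1^B(E).
\]
\end{conj}

We regard this as a statement about the pair $(H,B_0)$. It is true, for instance, on Fano threefolds of Picard rank one \cite{Mac14,Sch14,Li19} and on abelian threefolds \cite{MP16,BMS16}. The first counterexamples were the blow up of $\P^3$ at a point \cite{Sch17} and Calabi--Yau threefolds containing a plane \cite{Kos18}. Martinez and Schmidt \cite[Theorem 1.1]{MS19} found a common generalization. If a birational morphism $f\colon X\to Y$ contracts an effective divisor $D$ to a point and $-D$ is $f$-ample, then the conjecture fails for $B_0=0$ and \emph{some} $H$. Their criterion needs $D$ to be small with respect to $H$. On the blow up of $\P^3$ with $H=f^*\OO(1)-aD$, $0<a<1$, it applies when $a^3<\frac12$.

Recent general results concern large $\alpha$ \cite{CF26,OAI26} or the corrected inequality proposed in \cite{BMSZ17}, which has been proved by Li, Liu, Perry, and Zhao \cite{LLPZ26}. They do not say for which pairs $(H,B_0)$ the original inequality is true. We show that the answer is very rigid. Let $\Val(B_0)\subset\Amp(X)$ be the set of real ample classes $H$ such that Conjecture \ref{conj:bmt} holds for $(H,B_0)$.

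\begin{thm}
\label{thm:structure}
Let $X$ be a smooth projective threefold.
\begin{enumerate}
\item For every $B_0$, the set $\Val(B_0)$ is a locally finite union of sets $V\cap\Amp(X)$, where $V\subset N^1(X)$ is a rational linear subspace.
\item Assume that Conjecture \ref{conj:bmt} fails for one pair. Then these subspaces are proper for every $B_0$. Moreover, for every $H$ the conjecture fails for a non-empty open set of classes $B_0$.
\item If the conjecture fails for $(H,B_0)$, then there is $c>0$ with the following property. For every small $\alpha>0$ there are $\beta$ and a $\nu_{\alpha,\beta}$-stable object $E$ of slope zero with $\ch_3^B(E)\ge c\,H^2\cdot\ch_1^B(E)$.
\end{enumerate}
\end{thm}

Local finiteness is meant inside the open cone $\Amp(X)$. By (2), whether the conjecture holds for all twists is independent of the polarization. By (3), a failure is never repaired by enlarging the constant $\frac16$. For contractions we obtain the following strengthening of the theorem of Martinez and Schmidt.

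\begin{thm}
\label{thm:contraction}
Let $f\colon X\to Y$ be a birational morphism of projective threefolds, with $X$ smooth, which contracts a prime divisor $D$ to a point.
\begin{enumerate}
\item For every $B_0$, Conjecture \ref{conj:bmt} fails for all $H$ outside a locally finite union of rational hyperplanes. For every $H$, it fails for some rational $B_0$.
\item If all curves in $D$ are numerically proportional in $X$, then $\OO_D$ violates the conjecture for every $H$ and every $B_0$.
\end{enumerate}
\end{thm}

No relative ampleness is assumed. Part (2) covers all contractions of relative Picard rank one, and thus the blow up of any smooth threefold at a point. It is natural to ask whether the hyperplanes in part (1) can always be removed, at least for $B_0=0$. They cannot, even when $-D$ is $f$-ample.

\begin{thm}
\label{thm:example}
Let $S$ be a del Pezzo surface of degree one, and let $\varphi$ be the fiber class of a conic bundle on $S$. Let $\pi\colon X=\P(\OO_S\oplus\OO_S(-K_S))\to S$. The negative section $D$ is contracted to a point by a birational morphism for which $-D$ is relatively ample. Nevertheless, Conjecture \ref{conj:bmt} holds for $B_0=0$ and all
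\[
H=x\,\pi^*(\varphi-K_S)-yK_X,\qquad x,y>0.
\]
\end{thm}

Theorem \ref{thm:structure} also extends positive results. The following was proved in \cite[Theorem 1.2]{BMSZ17} for $B_0=0$ under a restriction on $H$.

\begin{cor}
\label{cor:bundles}
On a $\P^2$-bundle over $\P^1$, Conjecture \ref{conj:bmt} holds for all $H$ and $B_0$.
\end{cor}

The main step is Theorem \ref{thm:monotone}: a violation persists when an ample class $A$ is subtracted from the polarization $\omega$, provided that $B$ may move along $\R A$. For $A$ proportional to $\omega$ this is the reduction to small $\alpha$ of \cite{Mac14} and \cite[Theorem 5.4]{BMS16}. The induction on the discriminant used there is not available when the direction of $\omega$ changes. Instead, we keep one object fixed, cut it at tilt slope zero for each parameter on a complex line, and follow the points where the cut jumps. These points move along curves like the attractor flow lines of \cite{Den00}, and the monotonicity of the cut in $B$ is a form of the Bayer property used in \cite{Li26}. The required positivity comes from a Lorentzian partial sum estimate. Such an estimate was used by M\"akel\"a \cite{Mak26} to settle a conjecture of Arcara and Miles \cite{AM16} on surfaces. Lemmas \ref{lem:lorentz}, \ref{lem:cone}, and \ref{lem:line} are analogues of his results.

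\subsection*{Notation}
\begin{center}
\begin{tabular}{r l}
$X$ & smooth projective threefold over $\C$\\
$N^1(X)$, $\Amp(X)$ & real N\'eron--Severi space and its ample cone\\
$\HH^i(E)$ & cohomology sheaves of $E\in\Db(X)$\\
$\ch_{\le2}(E)$ & numerical class of $(\ch_0(E),\ch_1(E),\ch_2(E))$\\
$\Delta(E)$ & $\ch_1(E)^2-2\ch_0(E)\ch_2(E)$\\
$F_{\mathrm{tor}}$, $F_{\mathrm{tf}}$ & torsion subsheaf and torsion-free quotient of a sheaf $F$
\end{tabular}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:prelim}

We need tilt stability near slope zero for a varying real polarization. Since \cite[Appendix B]{BMS16} keeps the direction of the polarization fixed, we prove what is required.

\subsection{Slope stability}

Let $\omega\in\Amp(X)$. By the Hodge Index Theorem, $\ip{x,x'}=\omega\cdot x\cdot x'$ is a Lorentzian form on $N^1(X)$. Write $x=(t,y)$ with $t=\ip{\omega,x}/\sqrt{\omega^3}$ and $y\in\omega^\perp$, so that $\ip{x,x}=t^2-|y|^2$. The cone $\CC_\omega=\{t\ge|y|\}$ contains all nef classes. For $x,x'\in\CC_\omega$ we have $\ip{x,x'}\ge\sqrt{\ip{x,x}\ip{x',x'}}$, and $\ip{x,x'}>0$ if $x$ is interior and $x'\neq0$. If $A\in\CC_\omega$ is a positive multiple of $(1,p)$, then
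\begin{equation}
\label{eq:q}
q_A(x):=\frac{2\ip{A,x}\ip{\omega,x}}{\ip{A,\omega}}-\ip{x,x}=t^2-2t\,(p\cdot y)+|y|^2\ge0,
\end{equation}
and $q_A$ is positive definite for ample $A$.

Given a compact subset of $\Amp(X)$, we can choose integral ample classes $H_1,\dots,H_k$ spanning $N^1(X)$ such that each of its elements is $\sum c_jH_j$, with all $c_j$ in a fixed compact subset of $\R_{>0}$. The numbers $H_i\cdot H_j\cdot\ch_1(F)$ are bounded above on the subsheaves $F$ of a fixed sheaf. Hence, for $\omega$ and $A$ in the compact set, a lower bound on $\omega\cdot A\cdot\ch_1(F)$ leaves finitely many possibilities for $\ch_1(F)$. As usual (compare \cite{GKP16}), it follows that slope stability with respect to the curve class $\omega\cdot A$ has Harder--Narasimhan and Jordan--H\"older filtrations, that stability is open in $(\omega,A)$, and that the extreme slopes of a fixed torsion-free sheaf are continuous. So the Bogomolov inequality \cite[Theorem 3.2]{Lan04} extends from rational to real classes: a torsion-free sheaf $W$ that is semistable for $\omega\cdot A$ satisfies
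\[
\omega\cdot\Delta(W)\ge0,\qquad A\cdot\Delta(W)\ge0.
\]

\subsection{Tilt stability}

A \emph{parameter} is a class $z=B+i\omega$ with $B\in N^1(X)$ and $\omega\in\Amp(X)$. Set
\[
m_z=\omega^2\cdot\ch_1^B,\qquad I_z=\omega\cdot\ch_2^B-\frac{\omega^3}{6}\ch_0,\qquad R_z=\ch_3^B-\frac{m_z}{2}.
\]
Then $\ch_3^z=R_z-iI_z$ is holomorphic in $z$. For a torsion-free sheaf let $\mu_z=m_z/\ch_0$, and let $\mu_z^+$ and $\mu_z^-$ be the largest and smallest values of $\mu_z$ on its Harder--Narasimhan factors. Let $\TT_z$ consist of the sheaves $F$ with $F_{\mathrm{tf}}=0$ or $\mu_z^-(F_{\mathrm{tf}})>0$, and let $\FF_z$ consist of the torsion-free sheaves with $\mu_z^+\le0$. The tilted heart is $\Coh^z(X)=\ip{\FF_z[1],\TT_z}$.

On this heart $m_z\ge0$. If $m_z(E)=0$, then the Bogomolov inequality gives $I_z(E)\ge0$, with equality exactly for zero-dimensional sheaves. An object $E$ is \emph{tilt-(semi)stable} if the slope $I_z/m_z\in\R\cup\{+\infty\}$ of every non-zero proper subobject $F$ is smaller than (or equal to) that of $E/F$. For $\omega=\sqrt3\alpha H$ this is $\nu_{\alpha,\beta}$-(semi)stability, and the conjectured inequality reads $\ch_3^B\le m_z/18$. We use the following subcategories of $\Coh^z(X)$:
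\begin{align*}
\PP_z&=\{E:\text{all quotients have }I_z\ge0\},\\
\PP_z^+&=\{E:\text{all non-zero quotients have }I_z>0\text{ or are zero-dimensional}\},\\
\NN_z&=\{E:\text{all non-zero subobjects have }I_z\le0\text{ and }m_z>0\},\\
\NN_z^-&=\{E:\text{all non-zero subobjects have }I_z<0\}.
\end{align*}
Clearly $\Hom(\PP_z^+,\NN_z)=\Hom(\PP_z,\NN_z^-)=0$. The non-zero objects of $\Ss_z:=\PP_z\cap\NN_z$ are the semistable objects of slope zero. Such an object is stable if and only if every non-zero subobject with $I_z=0$ has zero-dimensional (possibly zero) quotient.

\begin{lem}
\label{lem:lorentz}
Let $x_i=(t_i,y_i)$, $1\le i\le r$, be vectors in a Lorentzian space with $0<t_1\le\dots\le t_r$. Assume $\sum_{i\le j}x_i^2\ge0$ for all $j$. Then $(\sum x_i)^2\ge\sum x_i^2$.
\end{lem}

\begin{proof}
Choose a unit vector $n$ such that $\sum y_i$ is a multiple of $n$. Put $u_i=t_i-y_i\cdot n$ and $w_i=t_i+y_i\cdot n$. Let $U_j$, $W_j$, $c_j$ be the sums over $i\le j$ of $u_i$, $w_i$, $u_iw_i$. Then $u_iw_i\ge x_i^2$, so $c_j\ge0$, and $(\sum x_i)^2=U_rW_r$. We show $U_jW_j\ge c_j$ by induction.

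Since $u_i+w_i=2t_i$, we have $u_i\ge u_iw_i/2t_i$. Summation by parts gives $U_j\ge c_j/2t_j\ge0$, and likewise for $W_j$. If $u_j,w_j\ge0$, then $U_jW_j\ge U_{j-1}W_{j-1}+u_jw_j\ge c_j$. If $u_j<0$, then $W_j\ge w_j>2t_j$, and again $U_jW_j\ge c_j$. The case $w_j<0$ is symmetric.
\end{proof}

\begin{lem}
\label{lem:cone}
Let $W$ be torsion-free of rank $r>0$. Assume that $W\in\PP_z$ and put $v=\ch_1^B(W)$, or that $W[1]\in\NN_z$ and put $v=-\ch_1^B(W)$. Then $I_z(W)\ge0$, the class $v$ is interior to $\CC_\omega$, and
\[
\ip{v,v}\ge\frac{r^2\omega^3}{3}+2I_z(W).
\]
All Harder--Narasimhan factors of $W$ satisfy $|\mu_z|\ge\omega^3/\sqrt3$.
\end{lem}

\begin{proof}
Enlarge $N^1(X)$ by an orthogonal vector $\eta$ with $\eta^2=-\omega^3/3$. Order the Harder--Narasimhan factors $W_i$ by increasing $|\mu_z|$. To $W_i$, of rank $r_i$, attach $r_i$ copies of $x_i=\pm\ch_1^B(W_i)/r_i+\eta$, with the sign used for $v$. The Bogomolov inequality says $r_ix_i^2\ge2I_z(W_i)$. The first $j$ factors form a quotient of $W$, respectively after a shift a subobject of $W[1]$. Hence $\sum_{i\le j}I_z(W_i)\ge0$. Partial sums vary linearly along a block of equal vectors, so Lemma \ref{lem:lorentz} applies. The sum of all vectors is $v+r\eta$, which gives the inequality. The last claim follows from $x_1^2\ge0$.
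\end{proof}

If $0\neq E\in\Ss_z$, the lemma applies to $\HH^0(E)_{\mathrm{tf}}$ and to $\HH^{-1}(E)$. Therefore,
\begin{equation}
\label{eq:decomposition}
\ch_1^B(E)=v_0+C,\qquad\ip{v_0,v_0}\ge\frac{\omega^3}{3}\ch_0(E)^2,
\end{equation}
where $C$ is an effective divisor or zero, $v_0$ is interior to $\CC_\omega$ or zero, and they are not both zero. Moreover, $m_z(E)$ is bounded below by a positive constant depending only on $\omega$.

\subsection{Boundedness}

Fix a compact set $\Omega$ of parameters and a number $M>0$.

\begin{lem}
\label{lem:bounded}
Consider all pairs $(z,W)$, where $z\in\Omega$ and $W\neq0$ is a torsion-free sheaf in $\TT_z$ or $\FF_z$ with $|m_z(W)|\le M$ and $I_z(W)\ge-M$.
\begin{enumerate}
\item Only finitely many classes $\ch_{\le2}(W)$ occur.
\item If $(z_n,W_n)$ are such pairs and $z_n\to z_0$, then $\mu^+_{z_0}(W_n)\le\mu^+_{z_n}(W_n)+o(1)$ and $\mu^-_{z_0}(W_n)\ge\mu^-_{z_n}(W_n)-o(1)$.
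\end{enumerate}
\end{lem}

\begin{proof}
For the Harder--Narasimhan factors $W_i$ write $\ch_1^B(W_i)=r_i(t_i,y_i)$. Then
\[
2I_z(W)=\sum_ir_i\Big(t_i^2-|y_i|^2-\frac{\omega^3}{3}\Big)-\sum_i\frac{\omega\cdot\Delta(W_i)}{r_i}.
\]
The $t_i$ have the same sign, so $\sum r_it_i^2\le M^2/\omega^3$. Thus the rank of $W$ and all $\ch_1(W_i)$ and $\omega\cdot\Delta(W_i)$ are bounded. We may therefore assume that $W$ is semistable, of rank $r$.

Let $A$ vary in a compact set of ample classes. Let $G_1,\dots,G_l$ be the Harder--Narasimhan factors of $W$ for $\omega\cdot A$, of ranks $n_k$, and put $\xi_k=\ch_1(G_k)/n_k-\ch_1(W)/r$. The numbers $\ip{A,\xi_k}$ decrease. The partial sums of $n_k\ip{\omega,\xi_k}$ are non-positive, and their total is zero. Summation by parts gives $\sum n_k\ip{A,\xi_k}\ip{\omega,\xi_k}\le0$. Together with $\omega\cdot\Delta(G_k)\ge0$, this yields
\[
\sum n_kq_A(\xi_k)\le-\sum n_k\ip{\xi_k,\xi_k}\le\frac{\omega\cdot\Delta(W)}{r}.
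\]
So the $\xi_k$ are bounded. (This way of changing the polarization goes back to \cite[Section 3]{Lan04}.) Now $A\cdot\Delta(G_k)\ge0$ bounds $A\cdot\ch_2(W)$ from above. Taking $A=H_j$ and using the lower bound on $\omega\cdot\ch_2(W)$, we get (1).

For (2), define $A_n\in N^1(X)$ by $\omega_n\cdot A_n\equiv\omega_0^2$. Then $A_n\to\omega_0$, and the above applies to $(\omega_n,A_n)$. Since $\ip{\omega_n,\xi_1}\le0$, we get
\[
0\le\mu_{z_0}^+(W_n)-\mu_{z_0}(W_n)=\ip{A_n,\xi_1}\le\ip{A_n-\omega_n,\xi_1}\to0.
\]
The same argument with $\xi_l$ treats $\mu^-$. Finally, $\mu_{z_0}(W_n)-\mu_{z_n}(W_n)\to0$ by (1).
\end{proof}

\begin{lem}
\label{lem:finite}
Fix $G\in\Db(X)$. As $z$ runs over the points of $\Omega$ with $G\in\Coh^z(X)$, the subobjects $F\subset G$ with $I_z(F)\ge-M$ have only finitely many classes $\ch_{\le2}(F)$.
\end{lem}

\begin{proof}
The statement implies that $I_z(F)$ is bounded above. So if it holds for $\HH^{-1}(G)[1]$ and $\HH^0(G)$ and all $M$, then it holds for $G$. If $G=\HH^{-1}(G)[1]$, then $G/F=W[1]$ with $W\in\FF_z$, and we apply Lemma \ref{lem:bounded}.

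If $G$ is a sheaf, then so is $F$, and $F_{\mathrm{tor}}$ is a subsheaf of $G_{\mathrm{tor}}$. Thus $\ch_1(F_{\mathrm{tor}})$ takes finitely many values, and each $H_j\cdot\ch_2(F_{\mathrm{tor}})$ is bounded above. By Lemma \ref{lem:bounded}, $I_z(F_{\mathrm{tf}})$ is bounded above too. Hence $I_z(F_{\mathrm{tor}})$ and $I_z(F_{\mathrm{tf}})$ are both bounded below, and both sheaves have finitely many classes.
\end{proof}

\subsection{Cutting at slope zero}

Let $\DD_z^+$ be the extension closure of $\PP_z^+$ and all $\Coh^z(X)[k]$ with $k>0$. Let $\DD_z^-$ be that of $\NN_z^-$ and all $\Coh^z(X)[k]$ with $k<0$.

\begin{lem}
\label{lem:cut}
Every $E\in\Db(X)$ has a filtration with successive factors $E_z^+\in\DD_z^+$, $E_z^0\in\Ss_z$, and $E_z^-\in\DD_z^-$. These are unique up to isomorphism, and lie in $\Coh^z(X)$ if $E$ does. Every object of $\Ss_z$ is an iterated extension of stable objects of $\Ss_z$.
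\end{lem}

\begin{proof}
For existence we may assume $E\in\Coh^z(X)$. A zero-dimensional subobject of $E$ is an extension of a subsheaf of $\HH^0(E)$ by a subsheaf of $\HH^{-1}(E)^{\vee\vee}/\HH^{-1}(E)$, so its length is bounded. Applying this to quotients of $E$, we can \emph{saturate} any subobject: we enlarge it, without changing $\ch_{\le2}$, until the quotient has no zero-dimensional subobjects.

By Lemma \ref{lem:finite}, $I_z$ attains a maximum on the subobjects of $E$. Among the maximizers choose a saturated $E'$ with $m_z$ maximal. Among the maximizers contained in $E'$ choose a saturated $E''$ with $m_z$ minimal. Objects with $m_z=0$ and $I_z\le0$ are zero-dimensional, so $E''\in\PP_z^+$, $E'/E''\in\Ss_z$, and $E/E'\in\NN_z^-$. It follows that $\DD_z^+$ and $\ip{\DD_z^+,\Ss_z}$ are aisles of t-structures, which gives uniqueness.

If $E\in\Ss_z$ is not stable, a saturated subobject with $I_z=0$ splits it into two non-zero objects of $\Ss_z$. This process ends, because $m_z$ has a positive lower bound on such objects.
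\end{proof}

In particular, Conjecture \ref{conj:bmt} can be tested on all of $\Ss_z$. We next locate line bundles. Call $\Theta\in\CC_\omega$ \emph{maximal} if $\ip{\Theta-C,\Theta-C}<\ip{\Theta,\Theta}$ for every non-zero effective divisor $C$ with $\Theta-C\in\CC_\omega$. For example, an interior class $\Theta$ is maximal if $\ip{\Theta,C}>0$ for all such $C$, by the reverse Cauchy--Schwarz inequality.

\begin{lem}
\label{lem:line}
Let $\LL$ be a line bundle.
\begin{enumerate}
\item Assume that $\ch_1^B(\LL)$ is maximal. If $I_z(\LL)>0$, then $\LL\in\PP_z^+$. If $I_z(\LL)=0$, then $\LL\in\Ss_z$.
\item If $-\ch_1^B(\LL)$ is maximal and $I_z(\LL)>0$, then $\LL[1]\in\NN_z^-$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be the maximal class, so that $\ip{\Theta,\Theta}=\omega^3/3+2I_z(\LL)$.

(1) It suffices to show that $F=\LL_z^+$ or $Q=\LL/F$ vanishes. Assume that neither does. Then $F$ is a torsion-free sheaf with $I_z(F)\ge I_z(\LL)$. The sheaf $\HH^0(Q)$ is torsion, with divisorial part $C$, and
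\[
\Theta-C=\ch_1^B(F)-\ch_1^B(\HH^{-1}(Q)).
\]
By Lemma \ref{lem:cone} this class lies in $\CC_\omega$, and its square is at least $\ip{\Theta,\Theta}$, strictly so if $\HH^{-1}(Q)\neq0$. Hence $C=0$ and $\HH^{-1}(Q)=0$. But then $m_z(Q)=0$, contradicting $Q\in\NN_z$.

(2) Since $I_z(\LL[1])<0$, the quotient $(\LL[1])_z^-$ is $K[1]$ for a sheaf $K\neq0$. The map $\LL\to K$ is non-zero, hence injective, and $F=K/\LL\in\PP_z$. So $I_z(K)\ge I_z(\LL)$. With $C=\ch_1(F_{\mathrm{tor}})$ we have $\Theta-C=-\ch_1^B(K)+\ch_1^B(F_{\mathrm{tf}})$. As before, $C=0$ and $F_{\mathrm{tf}}=0$. Thus the torsion-free sheaf $K\supset\LL$ agrees with $\LL$ in codimension one, and $K=\LL$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Changing the polarization}
\label{sec:change}

\subsection{Openness}

\begin{prop}
\label{prop:open}
Let $z_0$ be a parameter.
\begin{enumerate}
\item If $G\in\DD_{z_0}^\pm$, then $G\in\DD_z^\pm$ for all $z$ near $z_0$.
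\item If $G\in\Ss_{z_0}$, then for all $z$ near $z_0$ the objects $G_z^+$, $G_z^0$, $G_z^-$ lie in $\Coh^z(X)\cap\Ss_{z_0}$. Their classes $\ch_{\le2}$ belong to a finite set independent of $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Call $G\in\Coh^{z_0}(X)$ \emph{strict} if $\HH^{-1}(G)$ is zero or has $\mu^+_{z_0}<0$. Then $G\in\Coh^z(X)$ for $z$ near $z_0$. We claim that, for $z$ close enough, every exact sequence
\[
0\to F\to G\to Q\to0
\]
in $\Coh^z(X)$ with $F\in\PP_z$ and $Q\in\NN_z$ is exact in $\Coh^{z_0}(X)$ and satisfies $I_{z_0}(F)\ge0\ge I_{z_0}(Q)$. By Lemma \ref{lem:finite} only finitely many classes occur, so the inequalities follow by continuity. Clearly $\HH^{-1}(F)\in\FF_{z_0}$ and $\HH^0(Q)\in\TT_{z_0}$. By Lemma \ref{lem:cone}, the sheaves $\HH^0(F)_{\mathrm{tf}}$ and $\HH^{-1}(Q)$ have $I_z\ge0$ and slopes bounded away from zero. Lemma \ref{lem:bounded}(2) shows that they lie in $\TT_{z_0}$ and $\FF_{z_0}$, respectively. This proves the claim.

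Objects of $\NN_{z_0}$ are strict. If $G\in\Ss_{z_0}$, apply the claim to both steps of the filtration of Lemma \ref{lem:cut} at $z$. We get a filtration in $\Coh^{z_0}(X)$ whose terms have $I_{z_0}=0$ and whose factors have no zero-dimensional subobjects. This gives (2).

If $G\in\NN_{z_0}^-$, the claim for $Q=G_z^-$ gives $F=0$. If $G\in\PP_{z_0}^+$ is strict, the claim for $F=G_z^+$ shows that $Q$ is zero-dimensional, hence zero. An arbitrary object of $\PP_{z_0}^+$ is an extension of a strict one by $K[1]$, where $K$ is zero or semistable with $\mu_{z_0}(K)=0$. Moreover, for every $z$ and every sheaf $K$ we have $K[k]\in\DD_z^+$ if $k\ge2$, and $K[k]\in\DD_z^-$ if $k\le-1$. So (1) is reduced to two statements about a torsion-free sheaf $K$ and $z$ near $z_0$:
\[
\mu_{z_0}^-(K)\ge0\ \Rightarrow\ K[1]\in\DD_z^+,\qquad\mu_{z_0}^+(K)\le0\ \Rightarrow\ K\in\DD_z^-.
\]
Let $K'\in\TT_z$ and $K''\in\FF_z$ be the two parts of $K$. In the first case the slopes of $K''$ are close to zero. By Lemma \ref{lem:cone}, $K''[1]$ has no non-zero quotient in $\NN_z$, so it lies in $\PP_z^+$. In the second case $K'$ has no non-zero subobject in $\PP_z$ for the same reason, so it lies in $\NN_z^-$.
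\end{proof}

Let $E\in\Db(X)$ and $G=E_{z_0}^0$. By uniqueness in Lemma \ref{lem:cut}, for $z$ near $z_0$ we have $E_z^0=G_z^0$, and there are distinguished triangles
\begin{equation}
\label{eq:local}
E_{z_0}^+\to E_z^+\to G_z^+,\qquad G_z^-\to E_z^-\to E_{z_0}^-.
\end{equation}

\subsection{Moving along a complex line}

Call a nef class $A$ \emph{admissible} if $\omega\cdot A\cdot C>0$ for all ample $\omega$ and all non-zero pseudoeffective classes $C$. Ample classes are admissible. Fix an admissible $A$ and a parameter $z_*$, and put
\[
z(t,s)=z_*+(t+is)A,\qquad t\in\R,\ s\in[0,1].
\]
If $0\neq G\in\Ss_{z(t_0,s_0)}$, then \eqref{eq:decomposition} gives
\begin{equation}
\label{eq:transversal}
\frac{\partial}{\partial t}I_{z(t,s)}(G)=-\omega\cdot A\cdot\ch_1^B(G)<0
\end{equation}
near $(t_0,s_0)$. So $I_z(G)=0$ is locally the graph of a smooth function $t(s)$, which we call the \emph{arc} of $G$. Let $\rho_z$ be the sum of a constant multiple of $\ch_3$ and a linear form in $\ch_{\le2}$ that depends smoothly on $(t,s)$. We say that $\rho$ is \emph{monotone} if, for all such $G$ and $(t_0,s_0)$, the value $\rho_z(G)$ is non-increasing in $s$ along the arc of $G$ near $(t_0,s_0)$.

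\begin{prop}
\label{prop:flow}
Let $0\neq E\in\Ss_{z(0,1)}$. There are finitely many $t_k\in\R$ and non-zero $E_k\in\Ss_{z(t_k,0)}$ such that, for every monotone $\rho$,
\[
\sum_k\rho_{z(t_k,0)}(E_k)\ge\rho_{z(0,1)}(E).
\]
\end{prop}

\begin{proof}
Call $(t,s)$ a \emph{jump} if $E^0_{z(t,s)}\neq0$. The $E_k$ will be these objects for $s=0$.

\emph{Step 1: All jumps lie in a strip $|t|<T$.} Choose a sum $U$ of sufficiently negative line bundles and a map $U\to E$ that is surjective on $\HH^0$. Its cone is $K[1]$ for a torsion-free sheaf $K$. If $F$ is a sheaf of dimension at most one, then $\Hom(F,E)=0$ and $\Ext^1(F,U)=0$, so $\Ext^1(F,K)=0$. Thus $K$ is reflexive, and there is an exact sequence $0\to K\to U'\to K'\to0$ with $U'$ a sum of line bundles and $K'$ torsion-free.

For any fixed $\Theta_0$ and $|t|\gg0$, the class $\Theta_0+|t|A$ has large square and pairs positively with all non-zero effective divisors, uniformly in $s$. For $t\ll0$, Lemma \ref{lem:line} therefore gives $U\in\DD_z^+$. Also $K\in\TT_z$, so $E\in\DD_z^+$. For $t\gg0$ it gives $U'[1]\in\DD_z^-$. Also $U,K'\in\FF_z\subset\DD_z^-$, so $E\in\DD_z^-$.

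\emph{Step 2: Horizontal lines.} Let $z_0=z(t_0,s_0)$ and $G=E_{z_0}^0$, and let $z=z(t,s_0)$ be close to $z_0$. By Proposition \ref{prop:open}(2) and \eqref{eq:transversal}, the value of $I_z$ on each non-zero object among $G_z^+,G_z^0,G_z^-$ has the sign of $t_0-t$. Hence $G=G_z^+$ for $t<t_0$, and $G=G_z^-$ for $t>t_0$. By \eqref{eq:local} and Step 1, each horizontal line has finitely many jumps. If $(t',s)$ and $(t'',s)$ are not jumps and $t'<t''$, then
\begin{equation}
\label{eq:sum}
\ch(E^+_{z(t',s)})-\ch(E^+_{z(t'',s)})=\sum_{t'<t<t''}\ch(E^0_{z(t,s)}).
\end{equation}

\emph{Step 3: The only jump with $s=1$ is $(0,1)$.} By Step 2, $E\in\DD^+_{z(t,1)}$ for small $t<0$. If this failed for some $t<0$, then by openness there would be a largest such value $t_0$. For $t$ slightly larger than $t_0$, Step 2 gives $E=E^+_{z(t,1)}\cong E^+_{z(t_0,1)}$, a contradiction. In the same way, $E\in\DD^-_{z(t,1)}$ for all $t>0$.

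\emph{Step 4: The function $\Phi(s)=\sum_t\rho_{z(t,s)}(E^0_{z(t,s)})$ is non-increasing.} Fix $s_0$, and choose small disjoint intervals $[t',t'']$ around the jumps at this height. Near a point that is not a jump, there are no jumps and $E_z^+$ is constant. So for $s$ near $s_0$ all jumps lie inside these intervals, and the left side of \eqref{eq:sum} does not depend on $s$.

Consider the interval around a jump $z_0$, and let $G=E_{z_0}^0$. Let $z_1,\dots,z_l$ be the jumps at height $s$ in this interval, with objects $G_j=G^0_{z_j}$. Then $\sum\ch(G_j)=\ch(G)$. By Proposition \ref{prop:open}(2) we have $G_j\in\Ss_{z_0}$, and $z_j$ lies on the arc of $G_j$ through $z_0$. The arc and the derivative of $\rho$ along it depend only on $\ch_{\le2}(G_j)$, which ranges over a finite set. Hence the neighborhood can be chosen independently of $j$ and $s$, and for $s<s_0$ we get
\[
\sum_j\rho_{z_j}(G_j)\ge\sum_j\rho_{z_0}(G_j)=\rho_{z_0}(G).
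\]
For $s>s_0$ the inequality is reversed. Thus every $s_0$ has a neighborhood on which $(\Phi(s)-\Phi(s_0))(s-s_0)\le0$. By compactness $\Phi(0)\ge\Phi(1)$, and $\Phi(1)=\rho_{z(0,1)}(E)$ by Step 3.
\end{proof}

Call a parameter $z$ \emph{bad} if some $E\in\Ss_z$ has $R_z(E)>0$. By Lemma \ref{lem:cut}, $E$ can be chosen stable. Tensoring by line bundles shows that the set of bad parameters is invariant under integral translations of $B$.

\begin{thm}
\label{thm:monotone}
Let $B+i\omega$ be bad, and let $A$ be admissible with $\omega-A$ ample. Then $B+tA+i(\omega-A)$ is bad for some $t\in\R$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:flow} it suffices to show that $R$ is monotone. The function $P(t+is)=\ch_3^{z(t,s)}(G)$ is holomorphic, and $\Im P'>0$ by \eqref{eq:transversal}. Along the arc $P$ is real. Hence $dt/ds=-\Re P'/\Im P'$, and
\[
\frac{d}{ds}R_z(G)=\Re P'\cdot\frac{dt}{ds}-\Im P'=-\frac{|P'|^2}{\Im P'}<0.\qedhere
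\]
\end{proof}

\subsection{The set of valid polarizations}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We begin with (3). Take $\omega=\sqrt3\alpha H$ and $A$ proportional to $H$. For $0\neq G\in\Ss_z$ put $n=H^2\cdot\ch_1^B(G)$ and $r=H^3\cdot\ch_0(G)$. Along the arc of $G$ we have $d\beta/d\alpha=-\alpha r/n$, and so
\[
\frac{dn}{d\alpha}=\frac{\alpha r^2}{n},\qquad\frac{d}{d\alpha}\Big(\ch_3^B(G)-\frac{\alpha^2}{6}n\Big)=-\frac{\alpha(n^2-\alpha^2r^2)}{3n}.
\]
The number $n^2-\alpha^2r^2$ is constant along the arc, and non-negative by \eqref{eq:decomposition}. Thus both $-H^2\cdot\ch_1^B$ and $\rho=\ch_3^B-\frac{\alpha^2}{6}H^2\cdot\ch_1^B$ are monotone. Let $E$ violate the conjecture at $(\alpha_0,\beta_0)$, and let $c>0$ be its value of $\rho/(H^2\cdot\ch_1^B)$. For any $\alpha<\alpha_0$, this ratio is at least $c$ for one of the objects $E_k$ of Proposition \ref{prop:flow}, and then for one of its stable factors. This proves (3). In particular, the conjecture fails for $(H,B_0)$ if and only if $B_0+\C H$ contains a bad parameter.

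Now fix $B_0$. Call a rational subspace $V$ that meets $\Amp(X)$ \emph{good} if $B_0+V+iV$ contains no bad parameter. In this case $V\cap\Amp(X)\subset\Val(B_0)$.

Assume that $V$ is not good, and let $H_0\in V\cap\Amp(X)$. Applying Theorem \ref{thm:monotone} with $A=\omega-\eps H_0$ for small $\eps>0$, we get a bad parameter $z_0\in B_0+V+i\eps H_0$. Let $G\in\Ss_{z_0}$ be stable with $R_{z_0}(G)>0$. By Proposition \ref{prop:open}(2), only one of $G_z^+,G_z^0,G_z^-$ is non-zero for $z$ near $z_0$. So every nearby $z$ with $I_z(G)=0$ is bad. By \eqref{eq:transversal} and the implicit function theorem, there are a non-empty open set $U\subset V$ and a neighborhood $U'\subset V$ of $H_0$ such that
\begin{equation}
\label{eq:openfailure}
\text{the conjecture fails for all pairs in }U'\times(B_0+U).
\end{equation}
Let $\Lambda\subset V$ be the lattice of integral classes. Choose a real trigonometric polynomial $\psi$ on $V/\Lambda$ that has positive mean and is non-positive outside the image of $U$. The kernels of its non-zero frequencies are finitely many rational hyperplanes in $V$. If $H\in U'$ lies on none of them, then the average of $\psi$ along $\R H$ equals its mean. So $\R H$ meets $U+\Lambda$, and $H\notin\Val(B_0)$.

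Let $K\subset\Amp(X)$ be compact. We have shown that, if $V$ is not good, then $\Val(B_0)\cap K\cap V$ is covered by finitely many proper rational subspaces of $V$. By induction on the dimension, $\Val(B_0)\cap K$ is covered by finitely many good subspaces. A maximal good subspace that meets the interior of $K$ must be one of them. This proves (1).

If the conjecture fails for one pair, then $V=N^1(X)$ is not good for any $B_0$. Together with \eqref{eq:openfailure}, this proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bundles}]
By \cite[Theorem 1.2]{BMSZ17}, the conjecture holds for $B_0=0$ and every ample divisor $H$ such that $H\cdot C^2\ge0$ for all effective divisors $C$. The effective cone is spanned by the fiber $F$ and a relative hyperplane $D$. So the condition holds if $H\cdot D^2>0$. This defines an open subcone of $\Amp(X)$, which is non-empty because $F\cdot D^2=1$. Its rational points do not lie in a locally finite union of proper subspaces. We conclude by Theorem \ref{thm:structure}(2).
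\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples}
\label{sec:counter}

By Theorem \ref{thm:structure} it is enough to find one violation, with any convenient twist.

\subsection{The cubic form}

The conjecture forces the intersection form to be a hyperbolic polynomial.

\begin{prop}
\label{prop:cubic}
Assume that $t\mapsto(M+tH)^3$ has a non-real root for some $M\in N^1(X)$ and $H\in\Amp(X)$. Then Conjecture \ref{conj:bmt} fails for $H$ and some $B_0$.
\end{prop}

\begin{proof}
Let $t_0$ be a root with positive imaginary part, and put $z=B+i\omega=\lambda(M+t_0H)$ for $\lambda>0$. Then $\ch_3^z(\OO_X)=0$, that is, $I_z(\OO_X)=R_z(\OO_X)=0$. The first equation says $\ip{B,B}=\omega^3/3$. Replacing $z$ by $-\bar z$ if necessary, we may assume $-B\in\CC_\omega$. For small $\lambda$, every non-zero effective divisor $C$ has $H^2\cdot(-B-C)<0$, so $-B$ is maximal. By Lemma \ref{lem:line} we get $\OO_X\in\Ss_z$, while $\ch_3^B(\OO_X)=m_z(\OO_X)/2>m_z(\OO_X)/18$.
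\end{proof}

\subsection{Contracting divisors}

In \cite{MS19} the sheaf $\OO_D$ is shown to be semistable above a bound on $\alpha$. For negative divisors no bound is needed.

\begin{lem}
\label{lem:divisor}
Let $D$ be a prime divisor with $\omega\cdot D^2\le0$, and let $T$ be a line bundle on $D$. Then $T$ lies in $\PP_z^+$, $\Ss_z$, or $\NN_z^-$, according to the sign of $I_z(T)$. In the second case it is stable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cut} it suffices to rule out an exact sequence $0\to F\to T\to Q\to0$ with $0\neq F\in\PP_z$ and $0\neq Q\in\NN_z$. Here $F$ is a sheaf, $F_{\mathrm{tor}}\subset T$, and $\HH^0(Q)$ has dimension at most one. Since $m_z(Q)>0$, we have $\HH^{-1}(Q)\neq0$. By Lemma \ref{lem:cone} the class
\[
D-\ch_1(F_{\mathrm{tor}})=\ch_1^B(F_{\mathrm{tf}})-\ch_1^B(\HH^{-1}(Q))
\]
is interior to $\CC_\omega$. But it equals $D$ or $0$.
\end{proof}

If $(B+D/2)\cdot D\equiv0$, then $\ch^B(\OO_D)=(0,D,0,D^3/24)$. Thus a prime divisor with $H\cdot D^2\le0<D^3$ violates the conjecture at such a $B$ for all
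\begin{equation}
\label{eq:range}
\alpha^2<\frac{D^3}{4H^2\cdot D}.
\end{equation}
Taking $B=-D/2$, and $H$ close to a pulled back ample class, we see for example that Theorem \ref{thm:structure}(2) applies to the blow up of any smooth curve whose normal bundle has negative degree.

\begin{proof}[Proof of Theorem \ref{thm:contraction}]
Let $L$ be the pullback of an ample class on $Y$. Then $L^3>0$ and $L\cdot D\equiv0$.

(1) We have
\[
(tL+H+\lambda D)^3=(tL+H)^3+\big((H+\lambda D)^3-H^3\big).
\]
The last bracket does not depend on $t$, and it is unbounded in $\lambda$ because $H^2\cdot D>0$. So for large $\lambda$ this cubic in $t$ has a non-real root. The same holds after replacing $L$ by a nearby ample class. Now apply Proposition \ref{prop:cubic} and Theorem \ref{thm:structure}.

(2) Let $(H,B_0)$ be arbitrary. Since $H\cdot L^2>0=H\cdot L\cdot D$, the Hodge Index Theorem gives $H\cdot D^2<0$. Every class on $X$ restricts numerically to a multiple of $H|_D$. In particular, $D|_D\equiv cH|_D$ with $c\neq0$, and so $D^3>0$. Moreover, $(B_0+\beta H+D/2)\cdot D\equiv0$ for some $\beta$. We conclude by \eqref{eq:range}.
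\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A plane of exceptional polarizations}
\label{sec:example}

This section proves Theorem \ref{thm:example}. Theorem \ref{thm:monotone} lets us make the fibers of $\pi$ very small. We then bound $\ch_3$ by Euler characteristics, in the spirit of \cite{BMS16,Li19,BMSZ17}.

Write $S$ as a blow up of $\P^2$, with line class $\ell$ and exceptional classes $e_1,\dots,e_8$, so that $\varphi=\ell-e_1$. Put $N=-K_S$ and $h=N+\varphi$. Both are ample, and
\[
N^2=1,\qquad h\cdot N=3,\qquad h^2=5.
\]
We omit $\pi^*$ and write line bundles additively. Let $\ff$ be the class of a fiber. The section $D$ has $D|_D=-N$, and $L=D+N$ is the class of a disjoint section. Then $L\cdot D=0$, $L^2=L\cdot N$, and $K_X=-2L$. A multiple of $L$ contracts exactly $D$, to the vertex of the cone over $S$, and $-D$ is relatively ample. We have to show that $V+iV$ contains no bad parameter, where $V=\R h+\R L$.

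We consider sequences of parameters
\[
z=B+iaH,\qquad H=h+\eps L,\qquad B=\beta h+bL,
\]
where $a>0$ is fixed, $\beta$ and $b$ are bounded, and $\eps\to0$. The index of the sequence is suppressed.

\subsection{Test line bundles}

\begin{lem}
\label{lem:test}
Let $\Theta=sL+p$, where $p\in N^1(S)$ is bounded, $s\le1+\eps$, and $s/\eps\to\infty$. Assume that $y=h\cdot p+3s/2$ is bounded below by a positive constant. Let $\LL$ be a line bundle. For small $\eps$ we have $\LL\in\DD_z^+$ if $\ch_1^B(\LL)=\Theta$, and $\LL[1]\in\DD_z^-$ if $\ch_1^B(\LL)=-\Theta$.
\end{lem}

\begin{proof}
For all $s$ and $p$,
\[
H\cdot\Theta^2=2sy+\eps(p+sN)^2,\qquad H^2\cdot\Theta=5s+\eps(2h+\eps N)\cdot(p+sN).
\]
As $H^3=O(\eps)$, we get $\Theta\in\CC_H$ and $I_z(\LL)>0$. By Lemma \ref{lem:line} it remains to show that $\Theta$ is maximal.

An effective divisor $C$ has class $kD+c$, where $k\in\Z_{\ge0}$ and $c$ is effective or zero on $S$. Put $\delta=h\cdot c$. Passing from $\Theta$ to $\Theta-C$ replaces $s$, $y$, $p+sN$ by $s-k$, $y+3k/2-\delta$, $p+sN-c$. If $\Theta-C\in\CC_H$, then $2\eps\delta\le5(s-k)+O(\eps)$. The Hodge Index Theorem on $S$ gives $(p+sN-c)^2\le\frac25\delta^2+O(1)$.

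If $k\ge1$, then $\delta=O(1)$ and $s-k=O(\eps)$, so $H\cdot(\Theta-C)^2\le O(\eps)$. If $k=0$ and $C\neq0$, then $\delta\ge1$ and $\eps\delta\le3s$, so $H\cdot(\Theta-C)^2\le2sy-\frac45s\delta+O(\eps)$. Both bounds are smaller than $H\cdot\Theta^2$.
\end{proof}

For $E\in\Db(X)$ put $G_k=R\pi_*(E(-kL))$. Let $E\in\Ss_z$ and $M\in\Pic(S)$. By Serre duality, $\chi(M,G_k)=\chi(M+kL,E)\le0$ as soon as
\begin{equation}
\label{eq:vanishing}
\Hom(M+kL,E[i])=0=\Hom(E,(M+(k-2)L)[i+1])\quad\text{for all }i\le0.
\end{equation}
This holds if $M+kL\in\DD_z^+$ and $(M+(k-2)L)[1]\in\DD_z^-$.

The $G_k$ determine the third Chern character. For all $\zeta,\xi\in\C$,
\begin{equation}
\label{eq:integral}
\ch_3^{\zeta h+\xi L}(E)=\int_0^{1-\xi}\ch_2^{\zeta h-tN}(G_1)\,dt+\int_{1-\xi}^1\ch_2^{\zeta h-tN}(G_2)\,dt.
\end{equation}
Indeed, $K(X)$ is generated by the objects $\pi^*W(L)$ and $\pi^*W|_D$ for $W\in\Db(S)$. For these, $(G_1,G_2)$ is $(W,0)$ and $(W,W)$, respectively. The formula then follows from $L\cdot D=0$, $\pi_*e^{sL}=\int_0^se^{tN}dt$, and $\pi_*(1-e^{-D})=\int_0^1e^{tN}dt$. Note that an integral in \eqref{eq:integral} over an interval of length $w$ with midpoint $t_0$ equals $w(\ch_2^{\zeta h-t_0N}+\frac{w^2}{24}\ch_0)(G_k)$.

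We will average $\chi(M,G_k)$ over $M$. Put $g=3\varphi-2N$, so that $g\cdot h=0$, $g\cdot N=4$, and $g^2=-20$. For $j\in\Z$ and $x\in[-2,2]$ define
\[
\theta_j(x)=\begin{cases}(3-|x|/2)^2&j\equiv0\pmod5,\\(1-x/2)^2&j\equiv1,2\pmod5,\\(1+x/2)^2&j\equiv3,4\pmod5.\end{cases}
\]

\begin{lem}
\label{lem:average}
There is a probability distribution on the classes $M\in\Pic(S)$ of degree $h\cdot M=j$, supported in a finite set independent of $x$, with mean $\bar M=\frac j5h-\frac x{20}g$ and $5\,\E[(M-\bar M)^2]=\theta_j(x)-9$.
\end{lem}

\begin{proof}
Put $Q(M)=(h\cdot M)^2-5M^2$. We have the following values.
\[
\begin{array}{c|cccccc}
M&0&\pm(e_1-e_2-e_3)&e_2&e_1-e_2&\varphi&e_1\\\hline
h\cdot M&0&0&1&1&2&2\\
g\cdot M&0&\pm5&-2&3&-4&1\\
Q(M)&0&15&6&11&4&9
\end{array}
\]
Mixing two classes of the same degree, we achieve $\E[g\cdot M]=x$, with $\E[Q]=3|x|$ for $j=0$ and $\E[Q]=8+x$ for $j=1,2$. The orthogonal complement of $h$ and $g$ is spanned by the roots $e_i-e_k$, $i,k\ge2$, and $\varphi-e_2-e_3$. After averaging over the finite group generated by their reflections, the mean is $\bar M$. Then $5\,\E[(M-\bar M)^2]=x^2/4-\E[Q]$. The other degrees follow from the symmetries $M\mapsto-M$ and $M\mapsto M+h$.
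\end{proof}

Let $B'\in\R h+\R N$ with $x=g\cdot(B'+N/2)\in[-2,2]$. Mix these distributions over several degrees $j$, and put $T=j-h\cdot(B'+N/2)$. Since $\td(S)=e^{N/2}(1+\frac78[\mathrm{pt}])$, the Riemann--Roch Theorem gives
\begin{equation}
\label{eq:mean}
\E[\chi(M,G)]=\ch_2^{B'}(G)-\frac{\E[T]}{5}\,h\cdot\ch_1^{B'}(G)+\frac{\E[T^2+\theta_j(x)]-\frac14}{10}\ch_0(G).
\end{equation}

Suppose now that $V+iV$ contains a bad parameter. By Theorem \ref{thm:monotone}, for a fixed small $a$ there is a sequence of bad parameters $z$ as above. Choose stable objects $E\in\Ss_z$ with $R_z(E)>0$. After passing to a subsequence, $\operatorname{dist}(b,\Z)/\eps$ either tends to infinity or is bounded. We exclude both cases.

\subsection{Twists far from integers}

In the first case we may assume $0<b<1$. Put $w_1=1-b$ and $w_2=b$, so that $w_k/\eps\to\infty$. We may also assume that $\beta$ and $b$ converge and that $J=\lfloor5\beta+\frac32\rfloor$ is constant. We claim that for a fixed $M$ of degree $j$ and small $\eps$,
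\begin{equation}
\label{eq:windows}
\begin{aligned}
\chi(M,G_1)&\le0&&\text{if }\lim(5\beta-\tfrac32w_1)<j\le J,\\
\chi(M,G_2)&\le0&&\text{if }J-2\le j<\lim(5\beta+\tfrac32w_2).
\end{aligned}
\end{equation}

In the second case Lemma \ref{lem:test} gives $M[1]\in\DD_z^-$ and $M+N+L\in\DD_z^+$. Since $I_z(\OO_D(M))=a(j-5\beta+\frac32)>0$, Lemma \ref{lem:divisor} gives $\OO_D(M)\in\DD_z^+$. The bundle $M+2L$ is an extension of the last two objects, so \eqref{eq:vanishing} holds.

In the first case Lemma \ref{lem:test} gives $M+L\in\DD_z^+$ and $(M-N)[1]\in\DD_z^-$. With $F=\OO_D(M-N)$ there is a triangle $F\to(M-L)[1]\to(M-N)[1]$. So it suffices to show $\Hom(E,F)=0$. We have $I_z(F)=a(j-5\beta-\frac32)\le0$, and by Lemma \ref{lem:divisor} only the case of equality needs an argument. Then $E$ and $F$ are both stable of slope zero. A non-zero map is injective with zero-dimensional cokernel, and therefore
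\[
0<R_z(E)\le R_z(F)=-\frac{Q(2M-N)}{40}+\frac1{24}-\frac{5a^2}{2}.
\]
But $2M-N$ has odd degree and square $1$ modulo $8$. Hence the non-negative integer $Q(2M-N)$ is $4$ modulo $8$, and the right side is negative. This proves \eqref{eq:windows}.

Rescale the pair of numerical classes $(w_1[G_1],w_2[G_2])$ to norm one, and let $(\gamma_1,\gamma_2)\neq0$ be the limit of a subsequence. From now on $\beta$ and $w_k$ denote their limits. Put
\[
B_1=\beta h-\frac{w_1}{2}N,\qquad B_2=\beta h-\Big(1-\frac{w_2}{2}\Big)N,
\]
and let $(r_k,d_k,c_k)=(\ch_0,\,h\cdot\ch_1^{B_k},\,\ch_2^{B_k})(\gamma_k)$. Apply \eqref{eq:integral} with $\zeta=\beta+ia$ and $\xi=b+ia\eps$. Replacing $\xi$ by $b$ causes an error $O(\eps)(\|G_1\|+\|G_2\|)$, which vanishes in the rescaled limit. So $I_z(E)=0$ and $R_z(E)>0$ give
\begin{equation}
\label{eq:limit}
d_1+d_2=0,\qquad\sum_{k=1}^2\Big(c_k+\Big(\frac{w_k^2}{24}-\frac{5a^2}{2}\Big)r_k\Big)\ge0.
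\end{equation}
Moreover, $\chi(M,\gamma_k)\le0$ for all $M$ in the ranges \eqref{eq:windows}. Adding large multiples of $e_2-e_3$ to $M$ shows $r_k\ge0$.

Next, we choose the averages. Put $\tau=J-5\beta-\frac32w_2$, so that $\frac12-\frac32w_2\le\tau\le\frac32w_1$. Let $0\le\lambda\le\frac12$. We use \eqref{eq:mean} with $B'=B_k$ and the following data.
\[
\begin{array}{c|c|c|c|c|c}
k&x&\text{degrees}&\text{values of }T&\text{weights}&\E[T^2]\\\hline
1&2w_2&J,\ J-1&\tau,\ \tau-1&1-\lambda,\ \lambda&\tau^2+\lambda(1-2\tau)\\
2&-2w_1&J-2,\ J-1&\tau-\frac12,\ \tau+\frac12&\frac12+\lambda,\ \frac12-\lambda&\tau^2+\frac14-2\lambda\tau
\end{array}
\]
In both rows $\E[T]=\tau-\lambda$. The first degree of each row always lies in the range \eqref{eq:windows}. The degree $J-1$ does so in the first row if $\tau>-\frac12$, and in the second row if $\tau<1$. We always have $\theta_j\ge w_k^2$, and $\theta_j\ge4$ for $j\equiv0$. Also $\theta_j\ge1$ for $j\equiv3,4$ in the first row and for $j\equiv1,2$ in the second. Choose
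\begin{itemize}
\item $\lambda=0$ if $\tau\le-\frac12$, or $\frac12\le\tau<1$, or $0<\tau<\frac12$ and $J\equiv0$;
\item $\lambda=\frac12$ if $-\frac12<\tau\le0$, or $\tau\ge1$, or $0<\tau<\frac12$ and $J\equiv2,3,4$;
\item $\lambda=\frac1{16}$ if $0<\tau<\frac12$ and $J\equiv1$.
\end{itemize}
Only allowed degrees get positive weight, and we claim that in both rows
\begin{equation}
\label{eq:moment}
\E[T^2+\theta_j]\ge\frac14+\frac5{12}w_k^2.
\end{equation}
In the first two cases each row has $\E[T^2]\ge\frac14$ or $\E[\theta_j]\ge1$, which suffices. In the third case the first row has $\E[\theta_j]\ge\frac14+\frac{15}{16}w_1^2$. For the second row we need $\tau^2-\frac\tau8+\frac7{12}w_2^2\ge0$. This is clear for $\tau\ge\frac18$. For $\tau<\frac18$ we have $w_2\ge\frac14$, and it follows from $\frac7{192}>\frac1{256}$.

Since $r_k\ge0$, combining \eqref{eq:mean}, \eqref{eq:limit}, and \eqref{eq:moment} gives
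\[
0\ge\E[\chi(M,\gamma_1)]+\E[\chi(M,\gamma_2)]\ge\frac{5a^2}{2}(r_1+r_2)\ge0.
\]
Thus $r_1=r_2=0$, and $\chi(M,\gamma_k)=0$ for every $M$ of positive weight. Now $\chi(M,\gamma_k)$ is an affine function of $M$ that is bounded above on a coset of $h^\perp$. Hence $\ch_1(\gamma_k)$ is a multiple of $h$, and $\chi(M,\gamma_k)=c_k-Td_k/5$. In at least one row two values of $T$ have positive weight, so $d_k=0$ for that row. By \eqref{eq:limit} we get $d_1=d_2=0$, and then $c_1=c_2=0$. This contradicts $(\gamma_1,\gamma_2)\neq0$.

\subsection{Twists close to integers}

In the second case we may assume $b=O(\eps)$. The class $h$ is admissible, because the pseudoeffective cone is spanned by $D$ and pullbacks of curves on $S$. Applying Theorem \ref{thm:monotone} with $A=(a-a')h$ keeps $b$ and replaces $(a,\eps)$ by $(a',\eps a/a')$. Taking $a'$ small and fixed, and choosing new objects $E$, we may therefore assume
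\[
a\le\tfrac1{20},\qquad|\sigma|\le\tfrac1{20},\quad\text{where }\sigma=b/\eps.
\]
Put $\beta'=\beta-\sigma$, so that $B-\sigma H=\beta'h$.

Let $M$ be a bounded class of degree $j$ with $|j-5\beta'|\le1$. Then $|j-5\beta|\le\frac54$. Lemma \ref{lem:test} with $s=1\mp b$ gives $M+L\in\DD_z^+$ and $(M-L)[1]\in\DD_z^-$, so $\chi(M,G_1)\le0$. Apply \eqref{eq:mean} with $B'=\beta'h-N/2$, mixing two adjacent degrees so that $\E[T]=0$. Here $x=0$, so the coefficient of $\ch_0$ lies between $\frac3{40}=\frac1{24}+\frac1{30}$ and $1$. Replacing $M$ by $M\pm2(e_2-e_3)$, with equal weights, lowers it by $4$. Thus $\ch_2^{B'}(G_1)+cn\le0$ for all $c\in[0,\frac3{40}]$, where $n=\ch_0(G_1)$. By \eqref{eq:integral},
\begin{equation}
\label{eq:slack}
\ch_3^{\beta'h}(E)=\ch_2^{B'}(G_1)+\frac n{24}\le-\frac{|n|}{30}.
\end{equation}

Put $v=\ch_1^B(E)$ and $r=\ch_0(E)$, so that $n=\ff\cdot v+br$. All inequalities below are homogeneous, and we rescale $\ch(E)$ to have $H^2\cdot v=1$. Let $\kappa=H^3/3\eps=5+O(\eps)$. From $H\cdot\ch_2^B(E)=a^2H^3r/6$ and $\ch_3^B(E)>a^2/2$ we get
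\[
\ch_3^{B-\sigma H}(E)>\frac{a^2+\sigma^2}{2}(1+\kappa br)=\frac{a^2+\sigma^2}{2}(1-\kappa\,\ff\cdot v+\kappa n).
\]
As $(a^2+\sigma^2)\kappa/2\le\frac1{60}$, comparison with \eqref{eq:slack} yields
\begin{equation}
\label{eq:final}
\frac{a^2+\sigma^2}{2}(1-\kappa\,\ff\cdot v)+\frac{|n|}{60}<0.
\end{equation}

By \eqref{eq:decomposition}, $H\cdot A\cdot v\ge0$ for every nef class $A$. Hence $H\cdot N\cdot v$ and $\eps H\cdot L\cdot v$ lie in $[0,1]$. The identity $H^2=(5+3\eps)\ff+2\eps H\cdot L-\eps H\cdot N$ then shows
\[
1-\kappa\,\ff\cdot v=2\eps H\cdot L\cdot v+O(\eps).
\]
So \eqref{eq:final} forces $\eps H\cdot L\cdot v\to0$ and $n\to0$. It follows that $\ff\cdot v\to\frac15$ and $br\to-\frac15$. In particular, $\eps|r|\ge1$ for small $\eps$.

Finally, write $v=v_0+C$ as in \eqref{eq:decomposition}. Then $0<H^2\cdot v_0\le1$ and $H\cdot v_0^2\ge a^2r^2H^3/3\ge5\eps a^2r^2$. Using \eqref{eq:q} with $A=L$, and $H^2\cdot L\ge5$, we obtain
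\[
\eps H\cdot L\cdot v\ge\eps H\cdot L\cdot v_0\ge\frac{\eps\,(H^2\cdot L)(H\cdot v_0^2)}{2H^2\cdot v_0}\ge\frac{25}{2}a^2(\eps r)^2\ge\frac{25}{2}a^2.
\]
This contradicts $\eps H\cdot L\cdot v\to0$ and completes the proof of Theorem \ref{thm:example}. \qed

\begin{thebibliography}{BMSZ17}

\bibitem[AM16]{AM16}
D.~Arcara and E.~Miles.
\newblock Bridgeland stability of line bundles on surfaces.
\newblock {\em J. Pure Appl. Algebra}, 220(4):1655--1677, 2016.

\bibitem[BMS16]{BMS16}
A.~Bayer, E.~Macr\`i, and P.~Stellari.
\newblock The space of stability conditions on abelian threefolds, and on some Calabi-Yau threefolds.
\newblock {\em Invent. Math.}, 206(3):869--933, 2016.

\bibitem[BMSZ17]{BMSZ17}
M.~Bernardara, E.~Macr\`i, B.~Schmidt, and X.~Zhao.
\newblock Bridgeland stability conditions on Fano threefolds.
\newblock {\em \'Epijournal G\'eom. Alg\'ebrique}, 1:Art. 2, 2017.

\bibitem[BMT14]{BMT14}
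A.~Bayer, E.~Macr\`i, and Y.~Toda.
\newblock Bridgeland stability conditions on threefolds I: Bogomolov-Gieseker type inequalities.
\newblock {\em J. Algebraic Geom.}, 23(1):117--163, 2014.

\bibitem[Bri07]{Bri07}
T.~Bridgeland.
\newblock Stability conditions on triangulated categories.
\newblock {\em Ann. of Math. (2)}, 166(2):317--345, 2007.

\bibitem[CF26]{CF26}
Y.~Cheng and S.~Feyzbakhsh.
\newblock Stability conditions on threefolds, 2026.
\newblock arXiv:2607.04788.

\bibitem[Den00]{Den00}
F.~Denef.
\newblock Supergravity flows and D-brane stability.
\newblock {\em J. High Energy Phys.}, (8):Paper 50, 2000.

\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell.
\newblock Movable curves and semistable sheaves.
\newblock {\em Int. Math. Res. Not. IMRN}, (2):536--570, 2016.

\bibitem[Kos18]{Kos18}
N.~Koseki.
\newblock Stability conditions on product threefolds of projective spaces and Abelian varieties.
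\newblock {\em Bull. Lond. Math. Soc.}, 50(2):229--244, 2018.

\bibitem[Lan04]{Lan04}
A.~Langer.
\newblock Semistable sheaves in positive characteristic.
\newblock {\em Ann. of Math. (2)}, 159(1):251--276, 2004.

\bibitem[Li19]{Li19}
C.~Li.
\newblock Stability conditions on Fano threefolds of Picard number 1.
\newblock {\em J. Eur. Math. Soc.}, 21(3):709--726, 2019.

\bibitem[Li26]{Li26}
C.~Li.
\newblock A remark on stability conditions on smooth projective varieties, 2026.
\newblock arXiv:2601.22994.

\bibitem[LLPZ26]{LLPZ26}
C.~Li, Z.~Liu, A.~Perry, and X.~Zhao.
\newblock Generalized Bogomolov--Gieseker inequalities via Frobenius, 2026.
\newblock arXiv:2610.18595.

\bibitem[Mac14]{Mac14}
E.~Macr\`i.
\newblock A generalized Bogomolov-Gieseker inequality for the three-dimensional projective space.
\newblock {\em Algebra Number Theory}, 8(1):173--190, 2014.

\bibitem[M\"ak26]{Mak26}
A.~M\"akel\"a.
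\newblock Negative effective divisors and Bridgeland stability of line bundles on surfaces, 2026.
\newblock arXiv:2608.26080.

\bibitem[MP16]{MP16}
A.~Maciocia and D.~Piyaratne.
\newblock Fourier--Mukai transforms and Bridgeland stability conditions on abelian threefolds II.
\newblock {\em Internat. J. Math.}, 27(1):1650007, 2016.

\bibitem[MS19]{MS19}
C.~Martinez and B.~Schmidt.
\newblock Bridgeland stability on blow ups and counterexamples. With an appendix by O.~Das.
\newblock {\em Math. Z.}, 292:1495--1510, 2019. arXiv:1708.08567.

\bibitem[OAI26]{OAI26}
OpenAI.
\newblock Prescribed large-volume charges on threefolds with trivial canonical bundle, 2026.
\newblock Preprint, github.com/openai/math.

\bibitem[Sch14]{Sch14}
B.~Schmidt.
\newblock A generalized Bogomolov-Gieseker inequality for the smooth quadric threefold.
\newblock {\em Bull. Lond. Math. Soc.}, 46(5):915--923, 2014.

\bibitem[Sch17]{Sch17}
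B.~Schmidt.
\newblock Counterexample to the generalized Bogomolov--Gieseker inequality for threefolds.
\newblock {\em Int. Math. Res. Not. IMRN}, (8):2562--2566, 2017.

\end{thebibliography}
\end{document}
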